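\documentclass[]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Her}{\mathbf{H}(N)}
\newcommand{\Mat}{\mathbf{M}(N)}
\newcommand{\HP}{\mathsf{M}_{HP}^{s,N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\law}{\overset{\textnormal{law}}{=}}

\title{\large\bf TIME CHANGES IN THE MATRIX BOUGEROL IDENTITY AND THE HUA-PICKRELL MEASURES}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Assiotis realized the Hua-Pickrell measure as an exponential functional of two independent isotropic matrix Brownian motions. We determine all matrix Brownian motions, with arbitrary drift and covariance, whose exponential functional has this law, and we show that the law survives adapted matrix-valued changes of time. We also supply the time change equality missing from the matrix Bougerol identity. It holds for the singular values, with two independent Dufresne functionals of half the size as clocks. Its naive form for the matrix itself is false.
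\end{abstract}

\section{Introduction}

For independent standard Brownian motions $\beta,\gamma$ and a fixed time $t$, Bougerol's identity \cite{Bougerol} reads
\begin{align}\label{B1}
\sinh(\beta_t)\law\int_0^te^{\beta_u}d\gamma_u\law\gamma\Big(\int_0^te^{2\beta_u}du\Big).
\end{align}
If $\beta$ is given a negative drift and $\gamma$ any drift, both integrals converge as $t\to\infty$. The first limit has a Pearson IV law \cite{Baldi} and the second an inverse gamma law \cite{Dufresne}. Time changes play two roles here. They give the second equality in \eqref{B1}, and they leave both limits unchanged. This paper finds the matrix form of each of these facts.

We first recall the known matrix identities. Let $\Mat$ and $\Her$ be the complex and the Hermitian $N\times N$ matrices, and let $\dagger$ denote the adjoint. For $s\in\mathbb{C}$ put $\sigma=\Re(s)$ and $\nu=\sigma+\frac N2$. When $\sigma>-\frac12$, the Hua-Pickrell probability measure on $\Her$ is
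\[
\HP(dx)=\textnormal{const}\times\det(I+ix)^{-s-N}\det(I-ix)^{-\bar s-N}dx.
\]
These measures are unitarily invariant, and they are consistent in $N$ under taking corners \cite{Hua,BO}. For $\eta>-1$, the Wishart law $\mathsf{W}^{\eta,N}$ has density proportional to $\det(x)^\eta e^{-\Tr x}$ on the positive definite matrices. A complex Brownian matrix has entries whose real and imaginary parts are all independent standard Brownian motions.

A \emph{driving pair} is a continuous semimartingale $(L,H)$ in $\Mat\times\Her$ started from $0$. It defines an invertible process $M$ and an exponential functional $X$ by
\[
dM_t=M_t\,dL_t,\quad M_0=I,\qquad X_t=\int_0^tM_u\,dH_u\,M_u^\dagger .
\]
Assiotis \cite{Assiotis} considered the pair
\begin{align}\label{iso}
L_t=\frac{W_t}{\sqrt2}-\nu tI,\qquad H_t=\frac{B_t+B_t^\dagger}{\sqrt2}+2\Im(s)tI,
\end{align}
where $W,B$ are independent complex Brownian matrices. For this pair we write $X_t^{s,N}$ for $X_t$, and $A_t^{s,N}=\int_0^tM_uM_u^\dagger du$ for the Dufresne functional of Rider and Valk\'o \cite{RV}. He proved that $X^{s,N}_\infty$ has law $\HP$ when $\sigma>-\frac12$, and he proved a matrix version of the first equality in \eqref{B1}. He remarked that the second equality seems to have no matrix version.

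Since then, the associated diffusions have been studied in detail \cite{AssiotisDiff,AV,AM}, and the matrix Dufresne identity has been extended to Hermitian noise \cite{GT}, to random walks \cite{ABO} and to Jordan algebras \cite{CD}. The noise in these works is isotropic. For $s=0$, some anisotropic examples are implicit in the potential theory of tube domains \cite{KM,DHP}.

Our first result drops isotropy, independence and non-degeneracy, and it is an equivalence. It is stated in terms of
\[
K_t=H_t+i\Big(L_t+L_t^\dagger+\int_0^tdL_u\,dL_u^\dagger\Big).
\]
This process and the anti-Hermitian part of $L$ can be prescribed freely, and together they determine the pair.

\begin{thm}\label{main}
Let $\sigma>-\frac12$, and let $(L,H)$ be a Brownian motion in the real vector space $\Mat\times\Her$, with any drift and any covariance. Then $X_t$ converges in law to $\HP$ as $t\to\infty$ if and only if the following two conditions hold.
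\begin{itemize}
\item[(a)] For some positive semidefinite matrices $C,C'$ and independent complex Brownian matrices $\Gamma,\Gamma'$,
\[
(K_t)_{t\ge0}\law\big(\sqrt C\,\Gamma_t+\Gamma'_t\sqrt{C'}-is(C+C')t\big)_{t\ge0}.
\]
\item[(b)] No nonzero deterministic subspace of $\ker(C+C')$ is almost surely invariant under all the $L_t^\dagger$.
\end{itemize}
In that case the convergence is almost sure.
\end{thm}

The pair \eqref{iso} has $C=C'=I$. Condition (b) is automatic when $C+C'$ is invertible.

\begin{rmk}
One noisy row is enough. Let $\Pi=e_1e_1^\dagger$, let $J\in\Her$ have $e_1$ as a cyclic vector, and put
\[
L_t=\tfrac1{2i}\Pi\Gamma_t+\big(iJ-\tfrac\nu2\Pi\big)t,\qquad H_t=\tfrac12\big(\Pi\Gamma_t+\Gamma_t^\dagger\Pi\big)+\Im(s)\Pi t.
\]
Then $K_t=\Pi\Gamma_t-is\Pi t$, and $L_t^\dagger=-itJ$ on $\ker\Pi$, so (a) and (b) hold. This uses $2N$ real Brownian motions, against $3N^2$ in \eqref{iso}. No smaller number works, since (b) forces $C+C'\neq0$, and then the real covariance in (a) has rank at least $2N$.

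One can also treat all $N$ at once, using the Iwasawa form of \eqref{iso}. Keep $H$, and let $L$ be lower triangular with $L_{jk}=W_{jk}$ for $j>k$ and $L_{jj}=\Re W_{jj}/\sqrt2-(\sigma+j-\frac34)t$. Then (a) holds with $C=C'=I$, and the entries of $X_\infty$ do not depend on $N$. They form an infinite matrix with the Hua-Pickrell law of \cite{BO}.
\end{rmk}

The matrices $Ct$ and $C't$ act as clocks, one on each side of the noise. They may be replaced by arbitrary adapted clocks.

\begin{defn}
A driving pair is \emph{$s$-admissible} if there are continuous adapted processes $C_t,C'_t$ in $\Her$, started from $0$ and with positive semidefinite increments, such that $K+is(C+C')$ is a local martingale and
\begin{align}\label{adm}
dK_{jk}\,dK_{lm}=0,\qquad dK_{jk}\,d\overline{K_{lm}}=2\delta_{km}\,dC_{jl}+2\delta_{jl}\,dC'_{mk}.
\end{align}
We then put $T_t=\int_0^tM_u\,d(C+C')_u\,M_u^\dagger$. For \eqref{iso} this is $2A_t^{s,N}$.
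\end{defn}

\begin{thm}\label{clock}
Let $\sigma>-\frac12$, and let $\cX$ have law $\HP$ and be independent of the filtration.
\begin{itemize}
\item[(i)] A driving pair is $s$-admissible if and only if $X_\tau+M_\tau\cX M_\tau^\dagger$ has law $\HP$ for every bounded stopping time $\tau$.
\item[(ii)] For an $s$-admissible pair, $X_t$ and $T_t$ converge almost surely. The limit $X_\infty$ has law $\HP$ if and only if $M_t\to0$ almost surely.
\item[(iii)] In that case $2T_\infty^{-1}$ has law $\mathsf{W}^{2\sigma,N}$.
\end{itemize}
\end{thm}

In particular, the theorem of \cite{Assiotis} and the complex matrix Dufresne identity are the case $\Sigma=I$ of the following statement. A scalar $\Sigma$ amounts to an ordinary time change.

\begin{cor}\label{control}
Let $\sigma>-\frac12$. Let $\Sigma$ be any predictable, locally square integrable process in $\Mat$ with $\int_0^\infty\lambda_{\min}(\Sigma_t\Sigma_t^\dagger)dt=\infty$ almost surely, and let
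\[
dL=\frac{\Sigma\,dW}{\sqrt2}-\nu\Sigma\Sigma^\dagger dt,\qquad dH=\frac{\Sigma\,dB+dB^\dagger\Sigma^\dagger}{\sqrt2}+2\Im(s)\Sigma\Sigma^\dagger dt.
\]
Then $X_\infty$ has law $\HP$, and $\big(\int_0^\infty M\Sigma\Sigma^\dagger M^\dagger dt\big)^{-1}$ has law $\mathsf{W}^{2\sigma,N}$.
\end{cor}

Gauti\'e, Bouchaud and Le Doussal \cite{GBL} conjectured that the Hua-Pickrell measure describes the small step limit of a matrix Kesten recursion with additive noise. For affine recursions we obtain a general result of this kind.

\begin{cor}\label{kesten}
Let $s$ and $(L,H)$ be as in the hypothesis of Theorem \ref{main}. For each $\varepsilon>0$ let $\omega_n=(\ell_n,h_n)$, $n\ge1$, be i.i.d.\ and square integrable in $\Mat\times\Her$. Suppose that, as $\varepsilon\to0$, the mean and covariance of $\omega_1$, divided by $\varepsilon$, tend to those of $(L_1,H_1)$, and that $\E[\|\omega_1\|^2;\|\omega_1\|>\delta]=o(\varepsilon)$ for all $\delta>0$. If (a) and (b) hold, then for small $\varepsilon$ the chain
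\[
x_n=(I+\ell_n)x_{n-1}(I+\ell_n)^\dagger+h_n
\]
has a unique stationary law, and this law tends to $\HP$. Conversely, if the chains have stationary laws tending to $\HP$, then (a) holds.
\end{cor}

We turn to the second equality in \eqref{B1}. As in one dimension, the integrator now has no drift, so $s$ is real. Let $G$ be a GUE matrix, with density proportional to $e^{-\Tr x^2}$ on $\Her$. Put
\[
N_1=\lceil N/2\rceil,\qquad N_2=\lfloor N/2\rfloor,\qquad\eta_1=-\eta_2=\tfrac12(-1)^N,
\]
and let $S_1,S_2$ be independent, with $S_r$ of law $\mathsf{W}^{\eta_r,N_r}$. Write $\spec$ for the multiset of eigenvalues. It is known \cite{Forrester,EL} that $\spec(G^2)\law\spec(S_1)\cup\spec(S_2)$. The time change consists in running each half by its own Dufresne functional.

\begin{thm}\label{second}
Let $s\in\mathbb{R}$ and $0<t<\infty$, or let $s>-\frac12$ and $t=\infty$.
\begin{itemize}
\item[(i)] With the four matrices on the right independent,
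\[
\spec\big((X_t^{s,N})^2\big)\law\spec\Big(A_{4t}^{\frac s2-\frac14,N_1}S_1\Big)\cup\spec\Big(A_{4t}^{\frac s2+\frac14,N_2}S_2\Big).
\]
\item[(ii)] If $N\ge2$, there is no random $Q\in\Mat$, independent of $G$, with $X_t^{s,N}\law QGQ^\dagger$.
\end{itemize}
\end{thm}

For $N=1$, part (i) is equivalent to the second equality in \eqref{B1}, with a drift allowed in $\beta$. Part (ii) rules out the obvious guess $\sqrt A\,G\sqrt A$, whatever the law of $A$.

Theorems \ref{main} and \ref{clock} rest on the Hua equations for the Poisson kernel of a tube domain \cite{Hua,JK}, in the twisted form of \cite{Shimeno,KZ}. The ``if'' half of Proposition \ref{hua} below is a version of those equations, which we rederive together with the converse. Theorem \ref{second} uses the determinantal structure found in \cite{AssiotisDiff,GBL}, in the Fourier form of \cite{KR}. It also uses the even-odd factorization of \cite{Forrester,EL} and the product computation of \cite{KS}. Driving processes with jumps are not treated.

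\section{Preliminaries, auxiliary statements and proofs of the theorems}

Until Proposition \ref{det} we assume $\sigma>-\frac12$, and we put
\[
\alpha=2\sigma+1,\qquad\lambda=s+N,\qquad\kappa=2\sigma+N.
\]
For $\zeta\in\Mat$ let $\Im\zeta=(\zeta-\zeta^\dagger)/2i$. Given a driving pair, set $Y_t=M_tM_t^\dagger$ and $Z_t=X_t+iY_t$. By It\^o's formula,
\begin{align}\label{dZ}
dZ_t=M_t\,dK_t\,M_t^\dagger,\qquad Z_0=iI.
\end{align}
For deterministic $X\in\Her$, invertible $M$ and $Z=X+iMM^\dagger$, the matrix $X+M\cX M^\dagger$ has density
\[
P(Z,x)=\textnormal{const}\times\det(\Im Z)^{\kappa}\,\big|\det(-i(Z-x))^{-\lambda}\big|^2 .
\]
Indeed, $x\mapsto MxM^\dagger$ has Jacobian $\det(MM^\dagger)^N$. Here $\log\det$ is the continuous branch on matrices with positive definite Hermitian part that vanishes at $I$.

For $b\in\Mat$ and a centred Gaussian vector $\zeta$ in the real vector space $\Mat$, define
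\[
\mathcal{L}_{b,\zeta}(x)=D_ZP(iI,x)[b]+\tfrac12\E\,D_Z^2P(iI,x)[\zeta,\zeta],
\]
where $D_Z$ is the real differential.

\begin{prop}\label{hua}
The function $\mathcal{L}_{b,\zeta}$ vanishes identically if and only if there are positive semidefinite $C,C'$ with
\[
b=-is(C+C'),\quad\E\zeta_{jk}\zeta_{lm}=0,\quad\E\zeta_{jk}\overline{\zeta_{lm}}=2\delta_{km}C_{jl}+2\delta_{jl}C'_{mk}.
\]
The matrices $C,C'$ can be chosen as continuous functions of the covariance of $\zeta$.
\end{prop}

The next three lemmas deal with the limit $t\to\infty$.

\begin{lem}\label{conv}
For an $s$-admissible pair, $X_t$, $Y_t$ and $T_t$ converge almost surely. Moreover $\E(v^\dagger Y_tv)^\alpha\le1$ for all unit vectors $v$ and all $t\le\infty$.
\end{lem}

\begin{lem}\label{tail}
Let $\chi$ be independent of $(x,y)$, where $y\ge0$ and $\E y^\alpha<\infty$. If $\chi$, $x$ and $x+y\chi$ all have law $\mathsf{M}_{HP}^{s,1}$, then $y=0$ almost surely.
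\end{lem}

\begin{lem}\label{contract}
For a Brownian pair satisfying (a), $M_t\to0$ almost surely if and only if (b) holds.
\end{lem}

For Theorem \ref{second} we need the laws at a finite time. Let $\mathcal{S}$ be the class of smooth functions on $\mathbb{R}$ all of whose derivatives grow at most polynomially, and let $\Delta(x)=\prod_{j<k}(x_k-x_j)$. For $f_0,\dots,f_{N-1}\in\mathcal{S}$, the ratio $\det(f_j(x_l))/\Delta(x)$ is a determinant of divided differences. It is therefore continuous and of polynomial growth on $\mathbb{R}^N$.

\begin{prop}\label{det}
Let $s\in\mathbb{C}$ and $t<\infty$. If $x_1,\dots,x_N$ are the eigenvalues of $X_t^{s,N}$, then
\begin{align}\label{master}
\E\,\frac{\det(f_j(x_l))}{\Delta(x)}=\det\Big(\frac1{m!}\E f_j^{(m)}\big(X_t^{s+N-1-m,1}\big)\Big)_{j,m=0}^{N-1}.
\end{align}
The same formula holds with $A$ in place of $X$. For $n\le N$, the upper left $n\times n$ corner of $X_t^{s,N}$ has the law of $X_t^{s,n}$.
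\end{prop}

Below, $\mathsf{n}$ has density $e^{-x^2}/\sqrt\pi$ and $\mathsf{g}_r$ is a gamma variable of shape $r$. Both are independent of everything else.

\begin{lem}\label{gauss}
\begin{itemize}
\item[(i)] If $h\in\mathcal{S}$, $\epsilon\in\{0,1\}$, $f(x)=x^\epsilon h(x^2)$ and $a>0$, then
\[
\frac{\E f^{(2m+\epsilon)}(\sqrt a\,\mathsf{n})}{(2m+\epsilon)!}=\frac{\E h^{(m)}(a\,\mathsf{g}_{m+\epsilon+1/2})}{m!}.
\]
\item[(ii)] Let $t<\infty$, and let $S$ have law $\mathsf{W}^{\eta,n}$ and be independent of $A_t^{s,n}$. For $g\in\mathcal{S}$ and $h_j(y)=y^jg(y)$,
\[
\E\prod_{y\in\spec(A_t^{s,n}S)}g(y)=\det\Big(\frac1{m!}\E h_j^{(m)}\big(A_t^{s+n-1-m,1}\mathsf{g}_{m+\eta+1}\big)\Big)_{j,m=0}^{n-1}.
\]
\end{itemize}
\end{lem}

These statements are proved in Section 3. We now deduce the results of the introduction.

\begin{proof}[Proof of Theorem \ref{clock}]
(i) For $f\in C_c(\Her)$ let $u_f(Z)=\int f(x)P(Z,x)dx$. This function is bounded and smooth on $\{\Im Z>0\}$, and
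\[
\E f(X_\tau+M_\tau\cX M_\tau^\dagger)=\E u_f(Z_\tau).
\]
So the property in (i) says exactly that every $u_f(Z_t)$ is a martingale.

Choose a continuous increasing adapted process $\vartheta$ with respect to which the drift and the brackets of $K$ are absolutely continuous. Their densities at time $t$ are a matrix $b$ and the covariance of some $\zeta$. Call $\mathcal{L}_t$ the corresponding function $\mathcal{L}_{b,\zeta}$. By the definition of $P$, for small $z\in\Mat$,
\[
u_f(Z_t+M_tzM_t^\dagger)=\int f(X_t+M_txM_t^\dagger)P(iI+z,x)\,dx .
\]
By \eqref{dZ} and It\^o's formula, the finite variation part of $du_f(Z_t)$ is therefore
\[
\Big(\int f(X_t+M_txM_t^\dagger)\mathcal{L}_t(x)\,dx\Big)d\vartheta_t .
\]
Let $f$ run through a countable dense family. Since $\mathcal{L}_t$ is continuous in $x$, all the $u_f(Z_t)$ are martingales if and only if, almost surely, $\mathcal{L}_t\equiv0$ for $d\vartheta$-almost every $t$. By Proposition \ref{hua} this is equivalent to admissibility. To pass between clocks and their densities, note that $2N\Tr(C+C')$ is the total bracket of $K$. Hence admissible clocks are absolutely continuous with respect to $\vartheta$, and the densities given by the proposition are locally integrable.

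(ii) Convergence is Lemma \ref{conv}. By (i) and unitary invariance, $X_t+\sqrt{Y_t}\,\cX\sqrt{Y_t}$ has law $\HP$ for all $t$, hence also for $t=\infty$. So $Y_\infty=0$ implies that $X_\infty$ has law $\HP$.

Conversely, suppose that $X_\infty$ has this law. For a unit vector $v$, put $x=v^\dagger X_\infty v$, $y=v^\dagger Y_\infty v$ and $\chi=\cX_{11}$. By unitary invariance and consistency, $\chi$, $x$ and
\[
x+y\chi\law v^\dagger\big(X_\infty+\sqrt{Y_\infty}\,\cX\sqrt{Y_\infty}\big)v
\]
all have law $\mathsf{M}_{HP}^{s,1}$. Lemmas \ref{conv} and \ref{tail} give $y=0$. Hence $Y_\infty=0$.

(iii) For real $\theta$, the pair $(L,H+(\theta-\Im s)(C+C'))$ is $(\sigma+i\theta)$-admissible and has the same $M$. By (ii), $X_\infty+(\theta-\Im s)T_\infty$ has law $\mathsf{M}_{HP}^{\sigma+i\theta,N}$. Divide this matrix by $\theta>0$. The quotient tends to $T_\infty$ as $\theta\to\infty$. Its density on $\Her$ is proportional to $\prod_{x\in\spec}w_\theta(x)$, where
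\[
w_\theta(x)=r^{-2\sigma-2N}e^{-2\theta\operatorname{arccot}(\theta x)},\qquad r=(\theta^{-2}+x^2)^{1/2},
\]
and $\operatorname{arccot}$ takes values in $(0,\pi)$. From $\varphi\ge\sin\varphi$ we get $\theta\operatorname{arccot}(\theta x)\ge1/r$. So $w_\theta(x)\le c(1+x^2)^{-\sigma-N}$ uniformly in $\theta$, and the product of these bounds is integrable on $\Her$. Also $w_\theta(x)\to x^{-2\sigma-2N}e^{-2/x}\mathbf{1}_{x>0}$. By dominated convergence, $T_\infty$ has density proportional to $\det(x)^{-2\sigma-2N}e^{-2\Tr x^{-1}}$ on the positive definite matrices. Inversion has Jacobian $\det(x)^{-2N}$, which gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Under (a) the pair is $s$-admissible. If (b) also holds, Lemma \ref{contract} and Theorem \ref{clock}(ii) give almost sure convergence to a matrix of law $\HP$.

For the converse, use the flow property
\begin{align}\label{flow}
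M_{t+u}=M_t\tilde M_u,\qquad X_{t+u}=X_t+M_t\tilde X_uM_t^\dagger,
\end{align}
where $(\tilde M,\tilde X)$ is a copy of $(M,X)$ independent of the past at time $t$. If $X_u$ converges in law to $\HP$, letting $u\to\infty$ gives
\begin{align}\label{stat}
X_t+M_t\cX M_t^\dagger\law\cX\qquad\text{for all }t.
\end{align}
By \eqref{flow} and \eqref{stat}, every $u_f(Z_t)$ is a martingale. The process $K$ is a Brownian motion with drift. In the preceding proof we may thus take $\vartheta_t=t$, and $\mathcal{L}_t$ is then one deterministic function. It vanishes, so Proposition \ref{hua} gives (a). Now Theorem \ref{clock}(ii) gives $M_t\to0$, and Lemma \ref{contract} gives (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{control}]
The processes $\Gamma=(B+iW)/\sqrt2$ and $\Gamma'=(B-iW)^\dagger/\sqrt2$ are independent complex Brownian matrices. Since $dL\,dL^\dagger=N\Sigma\Sigma^\dagger dt$,
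\[
dK=\Sigma\,d\Gamma+d\Gamma'\,\Sigma^\dagger-2is\Sigma\Sigma^\dagger dt.
\]
So the pair is admissible with $dC=dC'=\Sigma\Sigma^\dagger dt$. By Lemma \ref{conv}, $Y_t$ converges and
\[
2\int_0^\infty\lambda_{\min}(\Sigma_t\Sigma_t^\dagger)\Tr Y_t\,dt\le\Tr T_\infty<\infty.
\]
Hence $Y_\infty=0$, and Theorem \ref{clock} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{kesten}]
Put $M^\varepsilon_n=(I+\ell_1)\cdots(I+\ell_n)$ and $X_n^\varepsilon=\sum_{k\le n}M_{k-1}^\varepsilon h_k(M_{k-1}^\varepsilon)^\dagger$. Reversing the order of the steps shows that
\[
x_n\law X_n^\varepsilon+M_n^\varepsilon x_0(M_n^\varepsilon)^\dagger.
\]
The increments of the chain $(M^\varepsilon,X^\varepsilon)$ are linear in $\omega_n$. So its rescaled drift and covariance converge locally uniformly to those of $(M,X)$, and Lindeberg's condition holds. By diffusion approximation \cite[Theorem 11.2.3]{SV}, $(M_n^\varepsilon,X_n^\varepsilon)\to(M_t,X_t)$ in law for $n=\lfloor t/\varepsilon\rfloor$. If stationary laws tend to $\HP$, this gives \eqref{stat} and hence (a).

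Now assume (a) and (b), fix $0<p<\min(\alpha,1)$, and use the operator norm. By Lemmas \ref{conv} and \ref{contract}, $\E\|M_t\|^{2p}\to0$. Fix $t$ with $\E\|M_t\|^{2p}<\frac12$, and let $n=\lfloor t/\varepsilon\rfloor$. Doob's and Gronwall's inequalities bound $\E\max_{k\le n}\|M_k^\varepsilon\|^2$ uniformly for small $\varepsilon$. A martingale $m$ started from $0$ satisfies $\E|m_k|\le3\E\langle m\rangle_k^{1/2}$, so $\max_{k\le n}\E\|X_k^\varepsilon\|$ is bounded as well. By uniform integrability, $\E\|M_n^\varepsilon\|^{2p}\le\frac12$ for small $\varepsilon$. Cutting time into blocks of length $n$ gives
\[
\E\|X_k^\varepsilon-X_{jn}^\varepsilon\|^p+\E\|M_k^\varepsilon\|^{2p}\le c\,2^{-j}\qquad(k\ge jn),
\]
with $c$ independent of $\varepsilon$. So $M_k^\varepsilon\to0$ and $X_k^\varepsilon$ converges in probability as $k\to\infty$. The law of the limit is the unique stationary law. Let $\varepsilon\to0$ and then $j\to\infty$, and apply Theorem \ref{main}.
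\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let $t<\infty$. For $N=1$ we have $|M_u|^2=y_u^s:=\exp(\sqrt2\beta_u-(2s+1)u)$, with $\beta$ a standard Brownian motion. Conditioning on $\beta$ and using Brownian scaling,
\begin{align}\label{scalar}
X_t^{s,1}\law\sqrt{a^s}\,\mathsf{n},\qquad a^s:=4\int_0^t(y_u^s)^2du\law A_{4t}^{\frac s2-\frac14,1}.
\end{align}

(i) Let $g\in\mathcal{S}$, and apply \eqref{master} with $f_j(x)=x^jg(x^2)$. The left side is $\E\prod_lg(x_l^2)$. The scalar variables on the right are symmetric, so an entry vanishes unless its two indices have the same parity. The determinant is thus a product $D_1D_2$, where $D_r$ involves the indices congruent to $N-r$ modulo $2$.

These indices are $k=2m+\epsilon$ with $0\le m<N_r$ and $\epsilon=\eta_r+\frac12$, and the largest of them is $N-r$. So column $k$ carries the parameter
\[
s+N-1-k=s+r-1+2(N_r-1-m).
\]
Put $s_1=\frac s2-\frac14$, $s_2=\frac s2+\frac14$ and $h_j(y)=y^jg(y)$. By \eqref{scalar} and Lemma \ref{gauss}(i),
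\[
D_r=\det\Big(\frac1{m!}\E h_j^{(m)}\big(A_{4t}^{s_r+N_r-1-m,1}\mathsf{g}_{m+\eta_r+1}\big)\Big)_{j,m=0}^{N_r-1}.
\]
By Lemma \ref{gauss}(ii), $D_r$ is the mean of the product of $g$ over $\spec(A_{4t}^{s_r,N_r}S_r)$. The two point processes therefore have the same Laplace functional. The case $t=\infty$ follows by almost sure convergence, since $s>-\frac12$ implies $s_1,s_2>-\frac12$.

(ii) Suppose that $Q$ exists, and let $Q'$ consist of its first two rows. By Proposition \ref{det}, $X_t^{s,2}\law Q'GQ'^\dagger$. Given $W$, the left side is a non-degenerate Gaussian vector in $\mathbf{H}(2)$, so it is almost surely invertible. Thus $Q'$ has rank two. Given $Q'$, the matrix $Q'GQ'^\dagger$ is then congruent to a $2\times2$ GUE matrix. The eigenvalues of the latter have density proportional to $(x_1-x_2)^2e^{-x_1^2-x_2^2}$, so
\begin{align}\label{sign}
\E\sgn\det X_t^{s,2}=-\frac{(\E|\mathsf{n}|)^2}{\E\mathsf{n}^2}=-\frac2\pi .
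\end{align}
On the other hand, apply \eqref{master} with $f_0(x)=\tanh(kx)$ and $f_1(x)=xf_0(x)$. The right side equals $-\E f_1(X_t^{s+1,1})\,\E f_0'(X_t^{s,1})$. By \eqref{scalar}, $X_t^{s,1}$ has a bounded continuous density, equal to $\E(\pi a^s)^{-1/2}$ at $0$. Letting $k\to\infty$ gives
\[
\E\sgn\det X_t^{s,2}=-\frac2\pi\rho_t,\qquad\rho_t=\E(a^{s+1})^{1/2}\;\E(a^s)^{-1/2}.
\]
This formula extends to $t=\infty$ by passing to the limit. It remains to show that $\rho_t<1$, which contradicts \eqref{sign}.

For $t=\infty$, Dufresne's identity gives $a^s\law1/\mathsf{g}_{s+1/2}$. By strict log-convexity of the gamma function,
\[
\rho_\infty=\frac{\Gamma(s+1)^2}{\Gamma(s+\frac12)\Gamma(s+\frac32)}<1.
\]
For $t<\infty$, write $y=y^{s+1}$ and $a=a^{s+1}$. Tilting by $y_t$ adds the drift $\sqrt2$ to $\beta$, which turns $y^{s+1}$ into $y^s$. Hence $\rho_t=\E F_1\,\E F_2/\E(F_1F_2)$, where
\[
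F_1=\sqrt a,\qquad F_2=\frac{y_t}{\sqrt a}=\Big(4\int_0^t(y_u/y_t)^2du\Big)^{-1/2}.
\]
Their Malliavin derivatives at a time $r\in(0,t)$ are $4\sqrt2\,a^{-1/2}\int_r^ty_u^2du$ and $4\sqrt2\,y_ta^{-3/2}\int_0^ry_u^2du$. Both are strictly positive and have all moments. By the Clark-Ocone formula, $F_1$ and $F_2$ have strictly positive covariance. So $\rho_t<1$.
\end{proof}

\section{Proofs of the auxiliary statements}

\begin{proof}[Proof of Proposition \ref{hua}]
Let $U=(x+i)(x-i)^{-1}$, which ranges over a dense subset of the unitary group $\mathbb{U}(N)$. Put
\[
R=(i-x)^{-1}=\frac{I-U}{2i},\qquad F=\frac{\kappa}{2i}I-\lambda R=\frac{\bar sI+\lambda U}{2i}.
\]
Expanding the determinants gives
\[
\log\frac{P(iI+z,x)}{P(iI,x)}=2\Re\Tr(Fz)+\Re\big(\lambda\Tr(RzRz)\big)-\frac\kappa2\Tr\big((\Im z)^2\big)+O(\|z\|^3).
\]
Define the Hermitian form $q(V)=\E|\Tr(V\zeta)|^2$ on $\Mat$. Then $\mathcal{L}_{b,\zeta}(x)/P(iI,x)$ equals
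\begin{align*}
\Phi(U)={}&2\Re\Tr(Fb)+q(F)-\frac\kappa2\E\Tr\big((\Im\zeta)^2\big)\\
&+\Re\,\E\big[(\Tr F\zeta)^2+\lambda\Tr(R\zeta R\zeta)\big].
\end{align*}
We must decide when $\Phi$ vanishes on $\mathbb{U}(N)$.

Suppose first that $\zeta$ has the stated covariance, and put $D=C+C'$. The last term of $\Phi$ vanishes, $\E\Tr((\Im\zeta)^2)=N\Tr D$, and
\begin{align}\label{q}
q(V)=2\Tr(CV^\dagger V)+2\Tr(C'VV^\dagger).
\end{align}
Since $F$ is normal, $q(F)=\frac12(|s|^2+|\lambda|^2)\Tr D+\Re(s\lambda\Tr(UD))$. Using $|\lambda|^2=|s|^2+N\kappa$, we get
\[
q(F)-\frac{N\kappa}2\Tr D=|s|^2\Tr D+\Re\big(s\lambda\Tr(UD)\big)=2\Re\Tr(isFD).
\]
Hence $\Phi(U)=2\Re\Tr(F(b+isD))$. This vanishes if $b=-isD$. Conversely, if it vanishes, the coefficient of $e^{i\varphi}$ in $\Phi(e^{i\varphi}U)$ gives $\Tr(U(b+isD))=0$ for all unitary $U$, so $b=-isD$.

It remains to show that $\Phi\equiv0$ forces the stated covariance. The coefficient of $e^{2i\varphi}$ in $\Phi(e^{i\varphi}U)$ is
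\[
-\frac\lambda8\,\E\big[\lambda(\Tr U\zeta)^2+\Tr(U\zeta U\zeta)\big].
\]
This holomorphic polynomial in $U$ vanishes on $\mathbb{U}(N)$, hence on $\Mat$. With $c_{jk,lm}=\E\zeta_{jk}\zeta_{lm}$, its coefficients give $\lambda c_{jk,lm}+c_{jm,lk}=0$. For $N=1$ this reads $(\lambda+1)c=0$. For $N\ge2$, applying it twice gives $(\lambda^2-1)c=0$. Since $\Re\lambda>N-\frac12$, we get $c=0$ in both cases.

Now the constant coefficient of $\Phi(e^{i\varphi}U)$ is $\frac14|\lambda|^2q(U)$ plus a number independent of $U$. So $q$ is constant on $\mathbb{U}(N)$. Take an orthonormal basis $E_0=I/\sqrt N,E_1,\dots,E_{N^2-1}$ of $\Her$, and expand
\[
q(V)=\sum_{j,k}q_{jk}\Tr(E_jVE_kV^\dagger),\qquad q_{jk}\in\mathbb{R}.
\]
The terms with $j=0$ or $k=0$ are constant on $\mathbb{U}(N)$. The others are the matrix coefficients of the irreducible representation of $\mathbb{U}(N)$ on traceless matrices. By Schur orthogonality, $q_{jk}=0$ for $j,k\ge1$. So \eqref{q} holds with Hermitian $C,C'$.

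For unit vectors $u,v$ we have $0\le q(uv^\dagger)=2v^\dagger Cv+2u^\dagger C'u$. Hence $\lambda_{\min}(C)+\lambda_{\min}(C')\ge0$. The form $q$ determines $(C,C')$ exactly up to the shifts $(C+hI,C'-hI)$, $h\in\mathbb{R}$. Choose $h$ so that the two smallest eigenvalues agree. Both matrices are then positive semidefinite and depend continuously on $q$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{conv}]
Fix a unit vector $v$. Write $v^\dagger Z_tv=x_t+iy_t$ and $a_t=v^\dagger T_tv$, so that $y_t>0$ and $a$ is non-decreasing. By \eqref{adm} and \eqref{dZ},
\begin{align}\label{compress}
x-\Im(s)a\ \text{ and }\ y+\sigma a\ \text{ are local martingales},\quad d\langle x\rangle=d\langle y\rangle=y\,da .
\end{align}
For $p>0$, It\^o's formula shows that
\[
y_t^p+\frac p2(\alpha-p)\int_0^ty_u^{p-1}da_u
\]
is a local martingale. For $p\le\alpha$ it is positive, so it converges almost surely and has mean at most $1$. The choice $p=\alpha$ shows that $y_t$ converges and gives the moment bound. A choice $p<\min(\alpha,1)$ gives $\int_0^\infty y^{p-1}da<\infty$. Since each path of $y$ is bounded, $a_\infty<\infty$. Then $\langle x\rangle_\infty<\infty$, and $x_t$ converges. Polarization in $v$ finishes the proof.
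\end{proof}

\begin{proof}[Proof of Lemma \ref{tail}]
The density of $\chi$ is proportional to $(1+u^2)^{-\sigma-1}e^{2\Im(s)\arctan u}$. So $r^\alpha\PP(|\chi|>r)$ is bounded by some $c'$, and it tends to some $c>0$ as $r\to\infty$. Fix $0<\delta<1$. The events
\[
\Omega_1=\{|x|>(1+\delta)r,\ |y\chi|\le\delta r\},\qquad\Omega_2=\{|x|\le\delta r,\ |y\chi|>(1+\delta)r\}
\]
are disjoint, and each implies $|x+y\chi|>r$. Conditioning on $(x,y)$,
\[
r^\alpha\PP(|x|>r,\ |y\chi|>\delta r)\le c'\delta^{-\alpha}\E[y^\alpha;|x|>r]\longrightarrow0 .
\]
Hence $r^\alpha\PP(\Omega_1)\to c(1+\delta)^{-\alpha}$. By Fatou's lemma, $\liminf r^\alpha\PP(\Omega_2)\ge c(1+\delta)^{-\alpha}\E y^\alpha$. Therefore $1\ge(1+\delta)^{-\alpha}(1+\E y^\alpha)$. Letting $\delta\to0$ gives $\E y^\alpha=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{contract}]
Put $D=C+C'$, so that $T_t=\int_0^tM_uDM_u^\dagger du$. Suppose that (b) fails for a subspace $V$, and take a unit vector $v\in V$. Since $dM^\dagger=dL^\dagger M^\dagger$, we have $M_t^\dagger v\in V\subset\ker D$ for all $t$. So $a\equiv0$ in \eqref{compress}, and $v^\dagger Y_tv=1$ for all $t$. Thus $M_t$ does not tend to $0$.

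Now assume (b). The subspaces $\{v:T_rv=0\text{ almost surely}\}$ decrease in $r$. So they equal a fixed subspace $V$ for all $r\ge r_0$, for some $r_0>0$. Differentiating at time $0$ shows that $V\subset\ker D$. As in \eqref{flow},
\begin{align}\label{Tflow}
T_{t+r_0}=T_t+M_t\tilde T_{r_0}M_t^\dagger,
\end{align}
where $\tilde T$ is a copy of $T$ independent of $M_t$. For $v\in V$ this gives $\tilde T_{r_0}M_t^\dagger v=0$. By Fubini's theorem, $M_t^\dagger v\in V$ almost surely. By continuity and invertibility, $M_t^\dagger V=V$ for all $t$. Hence $L_t^\dagger=\int_0^tdM_u^\dagger(M_u^\dagger)^{-1}$ preserves $V$, and (b) gives $V=0$.

By compactness, $c=\min_{|w|=1}\E[w^\dagger T_{r_0}w\wedge1]$ is then positive. From \eqref{Tflow},
\[
\E\big[v^\dagger(T_{t+r_0}-T_t)v\wedge1\big]\ge c\,\E\big[v^\dagger Y_tv\wedge1\big]
\]
for every $v$. The left side tends to $0$ by Lemma \ref{conv}. So $Y_\infty=0$.
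\end{proof}

\begin{proof}[Proof of Proposition \ref{det}]
Let $\xi\in\Her$ have distinct eigenvalues $\xi_1,\dots,\xi_N$, and put $\Xi_t=M_t^\dagger\xi M_t$. Conditioning on $W$,
\begin{align}\label{FK}
\E e^{i\Tr(\xi X_t^{s,N})}=\E\exp\Big(-\int_0^t\Tr V(\Xi_u)du\Big),\qquad V(z)=z^2-2i\Im(s)z .
\end{align}
For $A_t^{s,N}$ the same holds with $V(z)=-iz$, and the rest of the proof is identical. In both cases $\Re V\ge0$ on $\mathbb{R}$.

We have $d\Xi=(dW^\dagger\Xi+\Xi\,dW)/\sqrt2+(\Tr(\Xi)I-2\nu\Xi)dt$. Until they collide, the eigenvalues $z_j$ of $\Xi$ therefore satisfy, by second order perturbation theory,
\begin{align*}
dz_j&=\sqrt2z_j\,d\beta_j+\Big(\sum_kz_k-2\nu z_j+\sum_{k\ne j}\frac{z_j^2+z_k^2}{z_j-z_k}\Big)dt\\
&=\sqrt2z_j\,d\beta_j+\Big(-2(\sigma+N-1)z_j+\sum_{k\ne j}\frac{2z_j^2}{z_j-z_k}\Big)dt,
\end{align*}
with independent standard Brownian motions $\beta_j$. Let $\mathcal{D}=z^2\partial_z^2-2(\sigma+N-1)z\partial_z$, define $c_m$ by $\mathcal{D}z^m=c_mz^m$, and put $c=\sum_{m<N}c_m$. Then $\sum_j\mathcal{D}_{z_j}\Delta=c\Delta$, so the generator of the eigenvalues is
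\[
\mathcal{G}g=\Delta^{-1}\Big(\sum_j\mathcal{D}_{z_j}-c\Big)(\Delta g).
\]
In particular $e^{ct}/|\Delta(z(t))|$ is a positive local martingale up to the first collision. It cannot tend to infinity, so there is no collision.

Let $\phi_m(t,\cdot)$ be the characteristic function of $X_t^{s+N-1-m,1}$. This variable has all moments, so each $z$-derivative of $\phi_m$ is continuous and bounded on bounded time intervals. By \eqref{FK} for $N=1$ and the Markov property,
\[
\partial_t\phi_m=z^2\partial_z^2\phi_m-2(\sigma+N-1-m)z\partial_z\phi_m-V\phi_m .
\]
Equivalently, $\partial_t(z^m\phi_m)=(\mathcal{D}-c_m-V)(z^m\phi_m)$. Hence
\[
g(t,z)=\frac{\det\big(z_j^m\phi_m(t,z_j)\big)}{\Delta(z)}
\]
solves $\partial_tg=(\mathcal{G}-\sum_jV(z_j))g$ with $g(0,\cdot)=1$. It has polynomial growth, and $\sup_{u\le t}\|M_u\|$ has all moments. So $g(t-u,z(u))\exp(-\int_0^u\Tr V(\Xi_r)dr)$ is a martingale on $[0,t]$. This gives
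\begin{align}\label{fourier}
\E e^{i\Tr(\xi X_t^{s,N})}=\frac{\det\big(\xi_j^m\phi_m(t,\xi_j)\big)}{\Delta(\xi_1,\dots,\xi_N)} .
\end{align}
If one $\xi_j$ is $0$, expansion along its row turns the right side into the same expression for $N-1$. This proves the statement about corners.

Finally, the Harish-Chandra--Itzykson--Zuber formula for a Haar unitary matrix $U$ and $x\in\Her$ is
\[
\E e^{i\Tr(U\xi U^\dagger x)}=\Big(\prod_{m<N}\frac{m!}{i^m}\Big)\frac{\det(e^{i\xi_jx_l})}{\Delta(\xi_1,\dots,\xi_N)\Delta(x_1,\dots,x_N)} .
\]
Together with \eqref{fourier} it gives \eqref{master} for $f_j(x)=e^{i\xi_{j+1}x}$. Fourier inversion and multilinearity extend \eqref{master} to compactly supported smooth $f_j$. All moments are finite, so truncation and dominated convergence extend it to $\mathcal{S}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{gauss}]
(i) Replacing $h$ by $h(a\,\cdot)$, we may assume $a=1$. Integrate by parts until no derivative falls on $h$, and put $y=x^2$ on the left. There are no boundary terms. Each side takes the form
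\[
\int_0^\infty h(y)p(y)y^{\epsilon-1/2}e^{-y}dy
\]
for a polynomial $p$ of degree at most $m$. Both sides vanish for $h=1,y,\dots,y^{m-1}$, and both equal $1$ for $h=y^m$. So the two polynomials coincide.

(ii) Condition on $A=A_t^{s,n}$, with eigenvalues $a_l$. The matrix $\sqrt AS\sqrt A$ has density $c\det(A)^{-\eta-n}\det(y)^\eta e^{-\Tr(A^{-1}y)}$. By the Harish-Chandra--Itzykson--Zuber formula, its eigenvalues have density
\[
c'\,\frac{\Delta(y)}{\Delta(a)}\det\big(a_l^{-1}w(y_j/a_l)\big),
\]
where $w$ is the density of $\mathsf{g}_{\eta+1}$, and $c,c'$ depend only on $\eta$ and $n$. By Andr\'eief's identity, the conditional mean of $\prod_jg(y_j)$ is a constant times $\det(F_j(a_l))/\Delta(a)$, where $F_j(a)=\E h_j(a\mathsf{g}_{\eta+1})$. We have $F_j\in\mathcal{S}$ and
\[
F_j^{(m)}(a)=\frac{\Gamma(m+\eta+1)}{\Gamma(\eta+1)}\,\E h_j^{(m)}(a\mathsf{g}_{m+\eta+1}).
\]
Proposition \ref{det} for $A$ now gives the claim up to a factor that does not depend on $g$. For $g=1$ the matrix in the claim is triangular with unit diagonal, so the factor is $1$.
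\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{ABO} J. Arista, E. Bisi, N. O'Connell, Matsumoto-Yor and Dufresne type theorems for a random walk on positive definite matrices, Ann. Inst. H. Poincar\'e Probab. Statist. 60 (2024).
\bibitem{Assiotis} T. Assiotis, A matrix Bougerol identity and the Hua-Pickrell measures, Electron. Commun. Probab. 23 (2018), arXiv:1707.09915.
\bibitem{AssiotisDiff} T. Assiotis, Hua-Pickrell diffusions and Feller processes on the boundary of the graph of spectra, Ann. Inst. H. Poincar\'e Probab. Statist. 56 (2020).
\bibitem{AM} T. Assiotis, Z. S. Mirsajjadi, $\mathsf{GL}_N(\mathbb{C})$ Brownian motion and stochastic PDE on entire functions, arXiv:2605.06429.
\bibitem{AV} M. Auer, M. Voit, Hua-Pickrell diffusions and differential equations related with pseudo-Jacobi polynomials, arXiv:2602.14719.
\bibitem{Baldi} P. Baldi, E. Casadio Tarabusi, A. Fig\`a-Talamanca, M. Yor, Non-symmetric hitting distributions on the hyperbolic half-plane and subordinated perpetuities, Rev. Mat. Iberoamericana 17 (2001).
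\bibitem{BO} A. Borodin, G. Olshanski, Infinite random matrices and ergodic measures, Comm. Math. Phys. 223 (2001).
\bibitem{Bougerol} P. Bougerol, Exemples de th\'eor\`emes locaux sur les groupes r\'esolubles, Ann. Inst. H. Poincar\'e B 19 (1983).
\bibitem{CD} R. Chhaibi, M. Defosseux, Matsumoto-Yor processes on Jordan algebras, arXiv:2412.06701.
\bibitem{DHP} E. Damek, A. Hulanicki, R. Penney, Hua operators on bounded homogeneous domains in $\mathbb{C}^n$ and alternative reproducing kernels for holomorphic functions, J. Funct. Anal. 151 (1997).
\bibitem{Dufresne} D. Dufresne, The distribution of a perpetuity, with applications to risk theory and pension funding, Scand. Actuar. J. (1990).
\bibitem{EL} A. Edelman, M. La Croix, The singular values of the GUE (less is more), Random Matrices Theory Appl. 4 (2015).
\bibitem{Forrester} P. J. Forrester, Evenness symmetry and inter-relationships between gap probabilities in random matrix theory, Forum Math. 18 (2006).
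\bibitem{GBL} T. Gauti\'e, J.-P. Bouchaud, P. Le Doussal, Matrix Kesten recursion, inverse-Wishart ensemble and fermions in a Morse potential, J. Phys. A 54 (2021).
\bibitem{GT} A. Grabsch, C. Texier, Wigner-Smith matrix, exponential functional of the matrix Brownian motion and matrix Dufresne identity, J. Phys. A 53 (2020).
\bibitem{Hua} L. K. Hua, Harmonic analysis of functions of several complex variables in the classical domains, Amer. Math. Soc., 1963.
\bibitem{JK} K. Johnson, A. Kor\'anyi, The Hua operators on bounded symmetric domains of tube type, Ann. of Math. 111 (1980).
\bibitem{KM} A. Kor\'anyi, P. Malliavin, Poisson formula and compound diffusion associated to an overdetermined elliptic system on the Siegel halfplane of rank two, Acta Math. 134 (1975).
\bibitem{KZ} K. Koufany, G. Zhang, Hua operators, Poisson transform and relative discrete series on line bundles over bounded symmetric domains, J. Funct. Anal. 262 (2012).
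\bibitem{KR} A. Kuijlaars, P. Rom\'an, Spherical functions approach to sums of random Hermitian matrices, Int. Math. Res. Not. (2019).
\bibitem{KS} A. Kuijlaars, D. Stivigny, Singular values of products of random matrices and polynomial ensembles, Random Matrices Theory Appl. 3 (2014).
\bibitem{RV} B. Rider, B. Valk\'o, Matrix Dufresne identities, Int. Math. Res. Not. (2016).
\bibitem{Shimeno} N. Shimeno, Boundary value problems for the Shilov boundary of a bounded symmetric domain of tube type, J. Funct. Anal. 140 (1996).
\bibitem{SV} D. Stroock, S. R. S. Varadhan, Multidimensional diffusion processes, Springer, 1979.
\end{thebibliography}

\end{document}
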